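\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{maindefinition}[theorem]{Main Definition}
\newtheorem{mainquestion}[theorem]{Main Question}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\wlim}{M_{\mathrm{wlim}}}

\title[Completeness, categoricity and measurability]{Measurable cardinals and the gap between completeness and categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fraenkel--Carnap question asks when a complete second-order theory must be categorical. We answer it for recursively axiomatized theories with uncountable models in the canonical inner models of large cardinals, including $L[U]$, $M_n$, $M_\omega$ and the minimal model with a Woodin limit of Woodin cardinals. There the isomorphism types of the models of such a theory always carry a definable, uniform, countably complete ultrafilter. So the theory is either categorical or has at least $\kappa$ models, where $\kappa$ is the least measurable cardinal. We determine exactly which numbers of models occur and in which cardinalities categoricity fails. In particular we answer a question of Saarinen, V\"a\"an\"anen and Woodin about $L[U]$.
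\end{abstract}

\maketitle

Axioms that determine a structure up to isomorphism also determine the truth value of every sentence about it, and much of the philosophical weight placed on the theorems of Dedekind and Zermelo rests on this inference. In the late 1920s Fraenkel and Carnap asked whether the inference can be reversed (see \cite{AR}). Call a second-order theory \emph{complete} if it has a model and all its models satisfy the same second-order sentences. Can such a theory, having answered every question in its language, still leave open which structure it is about?

Hamkins and Solberg \cite{HS} study categoricity for the models $V_\kappa$ of second-order set theory $\ZFC_2$, and they trace its failures to reflection. Some complete theories must fail to be categorical, since there are more structures than theories. The real issue concerns theories that we can write down. Building on Marek \cite{Marek}, Ajtai \cite{Ajtai} showed that if $V=L$, then every complete theory with a countable model is categorical. Solovay \cite{Solovay} showed under the same hypothesis that every complete sentence is categorical, and that this can be destroyed by forcing. Saarinen, V\"a\"an\"anen and Woodin then found a failure that has nothing to do with forcing.

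\begin{theorem}[Saarinen, V\"a\"an\"anen, Woodin \cite{SVW}]\label{T.svw}
Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$. Then every complete second-order sentence is categorical. But for every second-order characterizable $\lambda>\kappa$ there is a complete recursively axiomatized theory with $\kappa$ nonisomorphic models of size $\lambda$.
\end{theorem}

Their theory consists of the sentences true in $\langle\lambda+\xi,<\rangle$ for $U$-almost all $\xi<\kappa$. It is complete because $U$ is an ultrafilter, and it has many models because $U$ is countably complete. They ask whether $L[U]$ has any example below the measurable cardinal, much as Solovay had asked about $L$. A more general question lies behind these.

\begin{mainquestion}
In the canonical models of large cardinals, can a complete recursively axiomatized theory fail to be categorical for any reason other than a measure?
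\end{mainquestion}

For uncountable structures, we shall prove that it cannot. The measure can be recovered from the theory.

\begin{maintheorem}
The following holds in every iterable, locally definable extender model. If $T$ is a complete recursively axiomatized second-order theory with an uncountable model, then the isomorphism types of the models of $T$ form a set carrying a uniform countably complete ultrafilter, and this ultrafilter is definable in every model of $T$. Consequently, either $T$ is categorical, or there is a measurable cardinal $\kappa$ such that $T$ has at least $\kappa$ models.
\end{maintheorem}

The hypotheses are explained in section \ref{S.def}. They hold in $L[U]$, in the minimal models $M_n$ and $M_\omega$ with $n$ and with infinitely many Woodin cardinals, and in the minimal model $\wlim$ with a Woodin limit of Woodin cardinals. Thus in $L[U]$ every complete recursively axiomatized theory has exactly one model or exactly $\kappa$ models. In $M_\omega$, categoricity for such theories fails at $\aleph_0$, holds from $\aleph_1$ up to the least measurable cardinal, and fails again above it.

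The proof compares the definable hull of a model of $T$ with its fine-structural core. Comparing finitely generated hulls in order to obtain ultrafilters is not new. It occurs in Schlutzenberg's analysis of measures in mice \cite{SchThesis}, in Woodin's weak comparison principle \cite{Woodin}, and in Goldberg's derivation of the Ultrapower Axiom from that principle \cite{Goldberg}, and lemmas \ref{L.compare} and \ref{L.measure} adapt their method. What we add is that the ultrafilter so obtained accounts for \emph{all} the models of a complete recursively axiomatized theory. The theorem does not extend to arbitrary models of $\ZFC$, and we obtain nothing at the level of a supercompact cardinal. We return to these limits in the last section.

\section{Definitions and first observations}\label{S.def}

Second-order logic has its full semantics, vocabularies are finite, and models are counted up to isomorphism. An ultrafilter on $Y$ is \emph{uniform} if all its members have size $|Y|$. We allow $Y$ to be a singleton.

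Second-order logic over a structure $A$ of infinite size $\lambda$ is equivalent to first-order logic over $H(\lambda^+)$. In one direction, $A\models\sigma$ is a first-order statement in $H(\lambda^+)$ about any copy of $A$. In the other, elements of $H(\lambda^+)$ are coded by well-founded extensional relations on $A$. So for each formula $\varphi(v)$ of set theory, there is a second-order sentence that holds in $A$ just in case some copy of $A$ satisfies $\varphi$ in $H(\lambda^+)$. Both translations are recursive and independent of $\lambda$.

We say that a subset of $H(\lambda^+)$ is \emph{definable in $A$} if a single formula defines it over $H(\lambda^+)$ from every copy of $A$. An infinite structure is \emph{describable} if it is the unique model of a recursively axiomatized theory.

The following observation is essentially Solovay's \cite{Solovay}.

\begin{observation}\label{O.size}
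If $A$ and $B$ are models of a complete recursively axiomatized theory $T$, then $|B|<2^{|A|}$. So under the $\mathrm{GCH}$ all models of $T$ have the same size.
\end{observation}

\begin{proof}
If $T$ has a finite model, then it is categorical. Otherwise let $\lambda=|B|$ and suppose that $2^{|A|}\leq\lambda$. Second-order satisfaction for structures $A'$ with $2^{|A'|}\leq\lambda$ is definable over $H(\lambda^+)$. So the set of sentences true in some such model of $T$ is definable there without parameters. This set is the theory of $B$, which computes the first-order theory of $H(\lambda^+)$. That contradicts Tarski's theorem on the undefinability of truth.
\end{proof}

In particular, a complete recursively axiomatized extension of $\ZFC_2$ is always categorical, since its models have distinct inaccessible sizes. The difficulty lies in separating models of the same size.

By an \emph{extender model} we mean a model $M=L[E]$ of $\ZFC$ that is a premouse in the sense of Mitchell and Steel \cite{MS,Steel}. We write $M|\alpha$ for its level of height $\alpha$.

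\begin{maindefinition}\
\begin{enumerate}
\item An extender model $M$ is \emph{iterable} if every countable premouse that embeds $\Sigma_1$-elementarily into a level of $M$ is $(0,\omega_1,\omega_1+1)$-iterable.
\item It is \emph{locally definable} if, for every uncountable cardinal $\lambda$ of $M$, the premouse $M|\lambda^+$ is definable without parameters over its universe $H(\lambda^+)^M$.
\end{enumerate}
\end{maindefinition}

Iterability is evaluated in the surrounding universe, and $M$ need not know about it. Extender models satisfy the GCH. In a locally definable one, each $H(\lambda^+)$ with $\lambda$ uncountable has a well-order of type $\lambda^+$ that is definable over it without parameters.

Local definability is a mild requirement. Schlutzenberg \cite{SchDef} has shown that in an iterable extender model, $M|\lambda^+$ is definable over $H(\lambda^+)$ from the parameter $M|\omega_1$, for every uncountable $\lambda$. This parameter can be dropped whenever $M$ believes that its countable levels are $(\omega_1+1)$-iterable. For then, by comparison, $M|\omega_1$ is the union of the sound $(\omega_1+1)$-iterable premice projecting to $\omega$, and under the continuum hypothesis this is a definition over $H(\omega_2)$. The models $L[U]$, $M_n$, $M_\omega$ and $\wlim$ are all of this kind; see \cite{Steel,SchDef}, and \cite{Neeman} for the existence of $\wlim$. When we speak of these models, we assume that they exist and are iterable.

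\section{Theories from ultrafilters}

Let us first record the construction behind theorem \ref{T.svw} in the generality we need. The argument is that of \cite{SVW}, and it works in $\ZFC$. We write $A\oplus\xi$ for the disjoint union of a structure $A$ with $\langle\xi,<\rangle$, with a predicate separating the two parts.

\begin{theorem}\label{T.converse}
Suppose that $A$ is describable, that $\delta\leq|A|$ is a cardinal, and that $D$ is a uniform countably complete ultrafilter on $\delta$ which is definable in $A$. Then the sentences true in $A\oplus\xi$ for $D$-almost all $\xi$ form a complete, recursively axiomatizable theory with exactly $\delta$ models.
\end{theorem}

\begin{proof}
Take axioms asserting that the first part of the structure satisfies the axioms describing $A$, and that the second part is a well-order of type less than $\delta$. For each sentence $\sigma$, add the axiom
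$$\sigma\ \leftrightarrow\ \{\xi<\delta\mid A\oplus\xi\models\sigma\}\in D.$$
These axioms form a recursive set. Their models are the structures $A\oplus\xi$ that satisfy every $D$-almost sure sentence. The set of such $\xi$ is in $D$ by countable completeness, and it has size $\delta$ by uniformity.
\end{proof}

Our task is to reverse this construction.

\section{The core of a definable hull}\label{S.core}

In this section and the next, $M$ is an iterable, locally definable extender model, $\lambda$ is an uncountable cardinal of $M$, and $H=M|\lambda^+$.

We order finite sets of ordinals by putting $s<s'$ when $\max(s\mathbin\triangle s')\in s'$. This is a well-order. We shall use three standard facts of fine structure.

\begin{enumerate}
\item[(F1)] \emph{Solidity and universality} \cite[theorem 8.1]{MS}, \cite[section 5]{Steel}. Let $P$ be a passive iterable premouse with $\rho_1(P)=\omega$, and let $p_1$ be the least finite set of ordinals whose $\Sigma_1$ theory is not in $P$. For each $\xi\in p_1$, the $\Sigma_1$ theory of $P$ with parameters from $\xi\cup(p_1\setminus(\xi+1))$ is an element of $P$. Moreover, every real of $P$ belongs to the $\Sigma_1$ hull of $p_1$.

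\item[(F2)] \emph{Comparison} \cite[theorem 7.1]{MS}, \cite[section 3]{Steel}. Any two countable iterable premice have $0$-maximal iteration trees such that the last model of one is an initial segment of the last model of the other, and the main branch leading to the former does not drop. The iteration map along a branch that does not drop is $\Sigma_1$-elementary.

\item[(F3)] \emph{Closeness} \cite[lemma 6.1.5]{MS}. If an extender $F$ is applied to a premouse $R$ in a $0$-maximal tree, then each component measure $F_s$ is $\Sigma_1$-definable over $R$ from parameters. Every real of the last model of the tree belongs to the first model. If the main branch drops, then so does every real that is $\Sigma_1$-definable over the last model.
\end{enumerate}

\noindent The final assertion of (F3) is the usual consequence of closeness. Such a real is definable over the proper initial segment to which the branch last dropped, and so it is an element of a model of the tree.

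By a \emph{hull} we mean the transitive collapse $N$ of the set of elements of $H$ definable from some fixed element. The uncollapsing map is elementary, because $H$ has a definable well-order. So $N$ is a countable passive premouse satisfying $\ZFC$ without the power set axiom, and all its elements are definable from a single ordinal.

Let $J(N)$ be the next level of the hierarchy above $N$. The uncollapsing map extends to a $\Sigma_1$-elementary map from $J(N)$ to $J(H)$, which is a level of $M$, and so $J(N)$ is iterable. The subsets of $N$ in $J(N)$ are those definable over $N$. By separation and replacement in $N$, therefore, $J(N)$ has no new subset of an element of $N$ and no new function from an element of $N$ into $N$.

Write $\Th^N(s)$ for the set of formulas true of $s$ in $N$. If every element of $N$ is definable from $s$, then $\Th^N(s)\notin N$ by Tarski's theorem. So we may make the following definitions.
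\begin{itemize}
\item The \emph{parameter} of $N$ is the least finite set of ordinals $p$ with $\Th^N(p)\notin N$.
\item The \emph{core} of $N$ is the collapse $N_0$ of the set of elements definable from $p$. It is again a hull. Let $\sigma:N_0\to N$ be the uncollapsing map, and let $\sigma(p_0)=p$.
\item For $\xi\in p$, the \emph{witness} for $\xi$ is the set
$$W_\xi=\{(\varphi,u)\mid u\in[\xi]^{<\omega}\text{ and }N\models\varphi(u\cup(p\setminus(\xi+1)))\}.$$
\end{itemize}
Every $s<p$ has the form $u\cup(p\setminus(\xi+1))$ with $\xi\in p$ and $u\subseteq\xi$. So the theory of every $s<p$ is a section of one of the witnesses.

\begin{lemma}\label{L.solid}
Each witness $W_\xi$ is an element of $N$. Furthermore, $N$ and $N_0$ have the same reals, and $p_0$ is the parameter of $N_0$.
\end{lemma}

\begin{proof}
Let $P=J(N)$ and let $o$ be the height of $N$. We claim that $\{o\}\cup p$ is the least finite set of ordinals whose $\Sigma_1$ theory in $P$ is not an element of $P$.

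A true $\Sigma_1$ statement in $P$ about $o$ and $s\in N$ is verified at some finite stage of the construction of $P$ from $N$, and its verification at a given stage is a first-order fact about $s$ in $N$. Conversely, every first-order fact about $s$ in $N$ is a $\Sigma_1$ fact about $o$ and $s$ in $P$. So for a finite $s\subseteq o$, the $\Sigma_1$ theory of $\{o\}\cup s$ and the theory $\Th^N(s)$ are arithmetic in each other. One belongs to $P$ just in case the other belongs to $N$.

If the $\Sigma_1$ statement does not mention $o$, then the first-order fact verifying it reflects to a passive level of $N$, and so the statement already holds in $N$.\footnote{Take the least level that satisfies the fact when its top extender, if any, is ignored. Below its top extender an active level satisfies replacement, and so it would reflect the fact further.} Thus the $\Sigma_1$ theory in $P$ of a finite $s\subseteq o$ is its $\Sigma_1$ theory in $N$, which belongs to $N$. This proves the claim, and it shows that $\rho_1(P)=\omega$.

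Now apply (F1). For $\xi\in p$, the $\Sigma_1$ theory of $P$ with parameters from $\xi\cup(p\setminus(\xi+1))\cup\{o\}$ is in $P$. Hence $W_\xi$ is in $P$, and being a subset of $\omega\times[\xi]^{<\omega}$, it is in $N$. Every real of $N$ is $\Sigma_1$-definable in $P$ from $\{o\}\cup p$. It is therefore definable in $N$ from $p$, and so it lies in $N_0$.

Finally, $\Th^{N_0}(p_0)=\Th^N(p)$ is not in $N_0$. For $s<p_0$, the theory $\Th^{N_0}(s)=\Th^N(\sigma(s))$ is a real of $N$ and hence of $N_0$. So $p_0$ is the parameter of $N_0$.
\end{proof}

Witnesses are preserved by elementary embeddings. Suppose that $j:N\to N'$ is elementary, with $N'$ transitive. For each formula $\varphi$, the assertion that $W_\xi$ is correct about $\varphi$ is first-order in $N$. So $j(W_\xi)$ correctly records the full theory in $N'$ of every set $u\cup(j(p)\setminus(j(\xi)+1))$ with $u\in[j(\xi)]^{<\omega}$.

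\begin{lemma}\label{L.compare}
There are a premouse $N^*$ and elementary maps $i:N_0\to N^*$ and $k:N\to N^*$ with $i=k\circ\sigma$, such that $i$ is the iteration map along a branch, without drops, of a $0$-maximal tree on $N_0$.
\end{lemma}

\begin{proof}
Compare $J(N_0)$ with $J(N)$, using (F2). The real $r=\Th^N(p)$ is $\Sigma_1$-definable over both premice, and it belongs to neither. By (F3) it belongs to neither last model.

Let $Q$ be a last model whose main branch does not drop and which is an initial segment of the other last model $Q'$. Then $r$ is $\Sigma_1$-definable over $Q$. If $Q$ were a proper initial segment of $Q'$, then $r$ would be in $Q'$. So $Q=Q'$. If the branch leading to $Q'$ dropped, then by (F3) the real $r$ would belong to the first model on that side. So neither branch drops.

The common last model therefore has the form $J(N^*)$, and the iteration maps restrict to elementary maps $i:N_0\to N^*$ and $k:N\to N^*$. The theory of $k(p)$ in $N^*$ is $r$, which is not in $N^*$. The theory of each $s<k(p)$ is a section of some $k(W_\xi)$, and so it is in $N^*$. Thus $k(p)$ is the least finite set of ordinals whose theory in $N^*$ is not an element of $N^*$. By lemma \ref{L.solid}, applied also to the hull $N_0$, the same description fits $i(p_0)$. So $i(p_0)=k(p)=k(\sigma(p_0))$. Since every element of $N_0$ is definable from $p_0$, it follows that $i=k\circ\sigma$.

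It remains to view the tree on $J(N_0)$ as a tree on $N_0$. At a node whose branch has not dropped, the model has the form $J(N_\alpha)$, where $N_\alpha$ is the image of $N_0$. The premice $J(N_\alpha)$ and $N_\alpha$ have the same extenders on their sequences and the same subsets of each potential critical point. They also have the same functions from elements of $N_\alpha$ into $N_\alpha$, so that $\Ult_0(J(N_\alpha),F)=J(\Ult_0(N_\alpha,F))$. Replacing $J(N_\alpha)$ by $N_\alpha$ at these nodes, and leaving the other nodes alone, we obtain a $0$-maximal tree on $N_0$ whose main branch map is $i$.
\end{proof}

The reason for passing to a tree on $N_0$ is that (F3) will now give measures definable over $N_\alpha$, rather than merely over $J(N_\alpha)$.

\begin{lemma}\label{L.measure}
For every $x\in N$ there is $Y\in N_0$ with $x\in\sigma(Y)$, and the class $\{Z\in N_0\mid x\in\sigma(Z)\}$ is definable over $N_0$ from $p_0$.
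\end{lemma}

\begin{proof}
For an elementary map $j:N_0\to N'$, call $x\in N'$ \emph{measured} if $x\in j(Y)$ for some $Y\in N_0$ and the class $\{Z\in N_0\mid x\in j(Z)\}$ is definable over $N_0$ from parameters. Let $i_\alpha:N_0\to N_\alpha$ be the iteration maps along the main branch of the tree in lemma \ref{L.compare}. They are all elementary. We show by induction that every element of $N_\alpha$ is measured.

For $\alpha=0$, take $Y=\{x\}$. At a limit stage, $x$ is the image of an element of an earlier model on the branch, and that element determines the same class.

At a successor stage, $N_\alpha=\Ult_0(N_\beta,F)$, where $\beta$ is the preceding node on the branch. Let $j$ be the ultrapower map, so that $i_\alpha=j\circ i_\beta$. Write $x=j(g)(s)$, where $g\in N_\beta$ is a function on the space of the measure $F_s$. By (F3), there are a formula $\theta$ and a parameter $c\in N_\beta$ such that $F_s$ is defined over $N_\beta$ by $\theta(\cdot,c)$. By induction, the pair $(g,c)$ is measured. Fix $Y'\in N_0$ with $(g,c)\in i_\beta(Y')$, consisting of pairs whose first coordinate is a function. For $Z\in N_0$, let
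$$Z^*=\{(g',c')\in Y'\mid N_0\models\theta(g'^{-1}[Z],c')\}.$$
The operation $Z\mapsto Z^*$ is definable over $N_0$. By the \L o\'s theorem and the elementarity of $i_\beta$,
$$x\in i_\alpha(Z)\iff g^{-1}[i_\beta(Z)]\in F_s\iff(g,c)\in i_\beta(Z^*).$$
The last condition is definable over $N_0$, since $(g,c)$ is measured. If $Y$ is the union of the ranges of the functions occurring in $Y'$, then $i_\beta(Y)$ includes the range of $g$, and so $x\in i_\alpha(Y)$. This completes the induction.

Now let $x\in N$. Then $k(x)\in N^*$ is measured. Since $i=k\circ\sigma$, we have $k(x)\in i(Z)$ just in case $x\in\sigma(Z)$. Finally, any parameters from $N_0$ are definable from $p_0$.
\end{proof}

The iteration trees above may lie outside $M$. But the conclusions of lemmas \ref{L.solid} and \ref{L.measure} speak only of $N$ and $N_0$, and so they hold in $M$.

\section{Ultrafilters from theories}

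We now prove the main theorem, together with a normal form that makes it a converse to theorem \ref{T.converse}. From here on we work in $M$.

\begin{theorem}\label{T.main}
Let $T$ be a complete recursively axiomatized theory with a model of uncountable size $\lambda$. Then there are a describable structure $A$ of size $\lambda$, a set $Y$ of size at most $\lambda$, and a uniform countably complete ultrafilter $D$ on $Y$, such that:
\begin{enumerate}
\item $Y$ and $D$ are definable in $A$, and also in every model of $T$.
\item Some set $X\in D$ consists of exactly one model of $T$ from each isomorphism class.
\end{enumerate}
In particular, the consequences of $T$ are the $D$-almost sure sentences, and $T$ has exactly $|Y|$ models.
\end{theorem}

\begin{proof}
By observation \ref{O.size}, all models of $T$ have size $\lambda$. Let $T^*$ be the recursive set of formulas, in one free variable $v$, which assert over $H$ that
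\begin{itemize}
\item $v$ is a structure whose domain is the largest cardinal,
\item $v$ is least in the canonical well-order among its copies with that domain, and
\item $v$ satisfies $\tau$, for each axiom $\tau$ of $T$.
\end{itemize}
Let $X$ be the set of elements of $H$ satisfying $T^*$. It contains exactly one model from each isomorphism class. By local definability, every first-order property in $H$ of the least copy of a structure is a second-order property of that structure. Since $T$ is complete, all elements of $X$ therefore have the same complete type $t$ in $H$.

The elements of $X$ consequently all generate the same hull $N$. More precisely, there is $x\in N$ such that for every $b\in X$ there is an elementary map $\pi_b:N\to H$ with $\pi_b(x)=b$, whose range is the set of elements definable from $b$. Let $p$, $N_0$, $p_0$ and $\sigma$ be as in section \ref{S.core}. Fix a definable function $f$ with $f(x)=p$ in $N$. Then $f(b)=\pi_b(p)$ for every $b\in X$.

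We first attach an ultrafilter to each value of $f$. By lemma \ref{L.measure}, there is $Y_0\in N_0$ with $x\in\sigma(Y_0)$. Choose it of least cardinality in $N_0$. The class
$$D_0=\{Z\in N_0\mid Z\subseteq Y_0\text{ and }x\in\sigma(Z)\}$$
is definable over $N_0$ from $p_0$, as is the set $Y_0$. The model $N_0$ believes that $D_0$ is an ultrafilter on $Y_0$. It believes that $D_0$ is uniform, by the choice of $Y_0$, and that it is countably complete, because $\sigma$ is elementary and fixes $\omega$. For each $\varphi\in t$, the set $\{y\in Y_0\mid N_0\models\varphi(y)\}$ belongs to $D_0$, since $\varphi(x)$ holds in $N$.

For a finite set of ordinals $s\in H$, let $Y_s$ and $D_s$ be the objects defined over $H$ from $s$ by the formulas that define $Y_0$ and $D_0$ from $p_0$. Call $s$ \emph{suitable} if $D_s$ is a countably complete ultrafilter on $Y_s$ and
$$\{y\in Y_s\mid H\models\varphi(y)\}\in D_s\qquad\text{for every }\varphi\in T^*.$$
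The structure $H$ contains every subset of $Y_s$ and every $\omega$-sequence of such subsets, so it is correct about whether $D_s$ is a countably complete ultrafilter. It follows that suitability can be read off from the theory of $s$ in $H$, by an arithmetic condition. If $s$ is suitable, then $X\cap Y_s\in D_s$ by countable completeness, and so
\begin{equation}\label{E.type}
t=\bigl\{\varphi\bigm|\{y\in Y_s\mid H\models\varphi(y)\}\in D_s\bigr\}.
\end{equation}
Thus $t$ can be computed from the theory of any suitable $s$, always by the same procedure.

If $b\in X$, then the elementary map $\pi_b\circ\sigma$ sends $p_0$ to $f(b)$. So $f(b)$ is suitable and $D_{f(b)}$ is uniform. Also $b\in Y_{f(b)}$, since $x\in\sigma(Y_0)$.

The main point is that $f$ is constant on $X$. Suppose toward a contradiction that $a,b\in X$ and $f(a)<f(b)$. Let $\eta$ be the largest element of $f(a)\mathbin\triangle f(b)$. Then $\eta\in f(b)$, so $\eta=\pi_b(\xi)$ for some $\xi\in p$. Let $q=f(b)\setminus(\eta+1)$. By lemma \ref{L.solid}, the witness $W_\xi$ is in $N$, and so $W=\pi_b(W_\xi)$ is definable from $b$ in $H$. This set records the full theory in $H$ of every set $u\cup q$ with $u\in[\eta]^{<\omega}$. One of these sets is suitable, namely $f(a)$. Now consider the following definition over $H$: find a $u$ for which the theory of $u\cup q$, as recorded in $W$, shows it to be suitable, and output the type computed from that theory by (\ref{E.type}). Whichever $u$ is found, the output is $t$. So the complete type of $b$ in $H$ is definable in $H$ from $b$, contrary to Tarski's theorem.

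Let $s$ be the constant value of $f$ on $X$, and put $Y=Y_s$ and $D=D_s$. Then $X\subseteq Y$, because each $b\in X$ lies in $Y_{f(b)}$. And $X\in D$, because $s$ is suitable. Hence $|X|=|Y|$ by uniformity. Each model of $T$ defines its least copy $b$, and so it defines $s=f(b)$, and with it $Y$ and $D$.

Finally, let $A=\langle\zeta,<,s\rangle$, where $\zeta$ is the least ordinal with $\lambda\leq\zeta$ and $s\subseteq\zeta$. Certainly $Y$ and $D$ are definable in $A$. Consider the recursive set of axioms asserting that the structure has this form for some finite set $s'$ and some infinite cardinal $\lambda'$, that $s'$ is suitable in $H(\lambda'^+)$, and that $f(y)=s'$ for $D_{s'}$-almost all $y$. These axioms hold in $A$. Given any model of them, countable completeness provides some $y$ that satisfies $T^*$ in $H(\lambda'^+)$ and has $f(y)=s'$. This $y$ is a model of $T$ of size $\lambda'$. So $\lambda'=\lambda$, whence $y\in X$ and $s'=s$. Thus $A$ is describable.
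\end{proof}

The restriction of $D$ to $X$ is the ultrafilter promised in the main theorem. If $T$ is not categorical, then this ultrafilter is nonprincipal, and so its completeness is a measurable cardinal $\kappa\leq|X|\leq\lambda$. This proves the main theorem.

\section{Counting the models}

We can now say exactly where categoricity fails and how many models a complete theory can have. The first two corollaries hold in every iterable, locally definable extender model.

\begin{corollary}\label{C.where}
For an uncountable cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item Some complete recursively axiomatized theory with a model of size $\lambda$ is not categorical.
\item There is a measurable cardinal below $\lambda$, and there is a describable structure of size $\lambda$.
\end{enumerate}
In particular, such a theory exists for some uncountable $\lambda$ if and only if there is a measurable cardinal.
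\end{corollary}

\begin{proof}
Assume (1). Theorem \ref{T.main} provides a describable structure of size $\lambda$ and a measurable cardinal $\kappa\leq\lambda$. If $\kappa=\lambda$, then a normal measure would reflect the entire second-order theory of a model on $\lambda$ to a smaller structure, contrary to observation \ref{O.size}. So $\kappa<\lambda$.

Assume (2), and let $\kappa$ be the least measurable cardinal. Since $2^\kappa\leq\lambda$, the least normal measure on $\kappa$ is definable over $H(\lambda^+)$ without parameters. Theorem \ref{T.converse} now gives (1).

For the last assertion, note that if $\kappa$ is the least measurable cardinal, then $\langle V_{\kappa+1},\in\rangle$ is describable, indeed by a single sentence.
\end{proof}

\begin{corollary}\label{C.number}
For a cardinal $\delta\geq1$, the following are equivalent.
\begin{enumerate}
\item Some complete recursively axiomatized theory with uncountable models has exactly $\delta$ models.
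\item The cardinal $\delta$ carries a uniform countably complete ultrafilter, and it is definable in some describable structure.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{T.main} shows that (1) implies (2), with $\delta=|Y|$. Conversely, suppose that $\delta$ is definable in a describable structure $A$. Adjoin to $A$ the power set of its domain, together with the membership relation. The new structure is describable and uncountable, and it has size at least $2^\delta$. So the least uniform countably complete ultrafilter on $\delta$ is definable in it, and theorem \ref{T.converse} applies.
\end{proof}

The next corollary answers the question of Saarinen, V\"a\"an\"anen and Woodin.

\begin{corollary}\label{C.LU}
Assume $V=L[U]$, with measurable cardinal $\kappa$. Then every complete recursively axiomatized theory has exactly one model or exactly $\kappa$ models. If it has a model of size at most $\kappa$, then it is categorical.
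\end{corollary}

\begin{proof}
There is a $\Delta^1_3$ well-order of the reals \cite{Silver}. So, as in \cite{Ajtai}, the second-order theory of a countable structure determines its least copy, and complete theories with countable models are categorical. For uncountable models, apply corollaries \ref{C.where} and \ref{C.number}. By Kunen's theorem \cite{Kunen}, every nonprincipal countably complete ultrafilter in $L[U]$ is isomorphic to a finite power of $U$, so $\kappa$ is the only infinite cardinal carrying a uniform one.
\end{proof}

Higher in the large cardinal hierarchy, countable structures behave differently. It is shown in \cite{SVW} that under projective determinacy, every complete sentence with a countable model is categorical, while some complete recursively axiomatized theory has continuum many countable models. Combining this with our results gives the full picture.

\begin{corollary}\label{C.woodin}
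The following hold in $M_\omega$ and in $\wlim$, where $\kappa$ is the least measurable cardinal.
\begin{enumerate}
\item Some complete recursively axiomatized theory with countable models is not categorical.
\item Every complete recursively axiomatized theory with a model of size $\lambda$, where $\aleph_1\leq\lambda\leq\kappa$, is categorical.
\item For every $\lambda>\kappa$ that is the size of a describable structure, some complete recursively axiomatized theory has exactly $\kappa$ models, all of size $\lambda$.
\item Every complete second-order sentence is categorical.
\end{enumerate}
\end{corollary}

\begin{proof}
These models satisfy projective determinacy, which gives (1) and the countable case of (4). Statements (2) and (3) follow from corollary \ref{C.where} and its proof. The uncountable case of (4) is Solovay's argument \cite{Solovay}, and it needs only local definability. If $T$ is a single sentence, then the set $X$ in the proof of theorem \ref{T.main} is definable over $H$. Being its least element is then part of the common type $t$, and so $X$ is a singleton.
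\end{proof}

It is also shown in \cite{SVW} that a small forcing over any model produces a complete noncategorical sentence with models of size $\aleph_1$. Such forcing preserves a Woodin limit of Woodin cardinals, and it destroys both (2) and (4). Each of these two statements is therefore independent of $\ZFC$ together with the existence of a Woodin limit of Woodin cardinals. The same forcing shows that the main theorem cannot be proved in $\ZFC$, since the sentence has more than one model but at most $2^{\aleph_1}$.

\section{Categoricity and reflection}

Hamkins and Solberg \cite{HS} argue that categoricity and reflection pull against each other. In the canonical inner models, we can now say how much reflection it takes before a complete theory that we can write down, about uncountable structures, fails to be categorical. It takes exactly a measurable cardinal. Inaccessible, Mahlo, indescribable and even Ramsey cardinals do not suffice, so long as there is no measurable cardinal below the size of the models.

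The normal form also shows that these failures are very orderly. Behind each noncategorical theory in theorem \ref{T.main} stands a categorical one, which describes a structure $A$ and through it an ultrafilter $D$. The only thing the original theory leaves undecided is which typical point of $D$ is intended. So the ambiguity is that of a measure-one set, in which no point is better than another.

These conclusions depend on the background universe, as the forcing examples show, and several natural questions remain open. The first asks whether the definability of the measure is needed in theorem \ref{T.converse}.

\begin{question}
Does $\ZFC$ prove that if there is a measurable cardinal, then some complete recursively axiomatized theory is not categorical?
\end{question}

The countable example of \cite{SVW} also comes from a measure, namely Martin's cone measure on the projective sets of Turing degrees. But our proof needs a definable well-order, and so it says nothing about countable models under determinacy.

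\begin{question}
Under projective determinacy, does every complete recursively axiomatized theory with a countable model have either one model or uncountably many?
\end{question}

Finally, the extender models used here do not reach a supercompact cardinal, and at that level we cannot settle even the case of a single sentence.

\begin{question}
Is it consistent with a supercompact cardinal that every complete second-order sentence is categorical?
\end{question}

\end{document}
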